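\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{notation}[equation]{Notation}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}
\title[Oriented planar polygon spaces]{Category and topological complexity of oriented planar polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M(\ell)$ be the space of planar $n$-gons with side lengths $\ell=(\ell_1,\ldots,\ell_n)$, up to translation and rotation. For every $\ell$, generic or not, for which $M(\ell)$ is connected, we determine its Lusternik--Schnirelmann category, and we construct a motion planner whose number of rules exceeds the topological complexity by at most 1. We prove that the planner is optimal for large classes of $\ell$. These include equilateral polygons and, with probability tending to 1, random polygons, for which $\TC(M(\ell))=n$. The dimensional upper bound is $2n-5$.
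\end{abstract}
\maketitle

\section{Statement of results}

A motion planner for a space $X$ covers $X\times X$ by open sets and gives on each of them a rule, that is, a continuous choice of a path from the first point to the second. The topological complexity $\TC(X)$ is the least possible number of rules (\cite{F1}). The category $\cat(X)$ is the least number of open sets, each contractible in $X$, which cover $X$. Both equal 1 for a point. We study them for
$$M(\ell)=\{(z_1,\ldots,z_n)\in(S^1)^n:\ell_1z_1+\cdots+\ell_nz_n=0\}/SO(2),$$
where $0<\ell_1\le\cdots\le\ell_n$. This is the configuration space of a closed chain of $n$ bars in the plane.

A subset $S$ of $[n]=\{1,\ldots,n\}$ is \emph{short}, \emph{median}, or \emph{long} according as $\sum_{i\in S}\ell_i$ is less than, equal to, or greater than half the perimeter. If there are no median sets, $\ell$ is called \emph{generic}, and $M(\ell)$ is a closed orientable $(n-3)$-manifold. We assume throughout that $[n-1]$ is long and $\{n-2,n-1\}$ is not long. This excludes only the cases in which $M(\ell)$ is empty, a point, or two disjoint tori (\cite{KM}).

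Davis proved in \cite{D1} that if one side has length $r$ and the others have length 1, then the quotient of $M(\ell)$ by reflection has topological complexity $2n-6$ or $2n-5$, in all generic cases except that of a projective space. He extended this to many other $\ell$ in \cite{D3}. As he pointed out in \cite{D1}, the space that a planar robot actually moves in is $M(\ell)$ itself. In \cite{D2} he found lower bounds for $\TC(M(\ell))$, $\ell$ generic, and these are usually far below the dimensional upper bound $2n-5$. For equilateral $n$-gons with $n$ odd, for example, the outcome was $n\le\TC\le2n-5$. We know of no better general upper bound in the literature. (The navigation algorithm of \cite{PS} bounds the number of steps in a motion, rather than the number of rules.) We reduce the gap to at most 1 for all $\ell$, and usually to 0.

\begin{notation}\label{not}
Let $E=[n-1]$, and let $\cL$ be the family of subsets of $E$ which are not short. For $L\in\cL$, let $\eps(L)=1$ if $L$ is median and $\eps(L)=0$ if $L$ is long. Put
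$$\mu=\min_{L\in\cL}\bigl(|L|+\eps(L)\bigr),\qquad
\lambda=\min_{L,L'\in\cL}\bigl(|L\cap L'|+\eps(L)+\eps(L')\bigr).$$
Let $h$ be the largest number of pairwise disjoint sets $P\subset[n-3]$ for which $P\cup\{n-2,n-1\}$ is long, so that $1\le h\le n-3$. Finally, put
$$\tau=n-\lambda+\max(h,2).$$
\end{notation}

\noindent We will see that $\lambda\ge2$, with equality iff $h\ge2$. Thus $\tau=n+h-2$ if $h\ge2$, while $\tau=n+2-\lambda<n$ if $h=1$.

\begin{thm}\label{catthm} $\cat(M(\ell))=n+1-\mu$.\end{thm}

\begin{thm}\label{TCthm} $\tau-1\le\TC(M(\ell))\le\tau$.\end{thm}

\begin{thm}\label{exact} We have $\TC(M(\ell))=\tau$ in each of the following cases.
\begin{enumerate}
\item $\tau\equiv n$ mod $2$.
\item The minimum defining $\lambda$ is attained by a pair containing a median set.
\item $h\ge2$, and $\{n-3,n-2,n-1\}$ is long.
\item $h=1$, and there are long sets $L,L'\subset E$ with $|L\cap L'|=\lambda$ and an element $j\in L-L'$ such that either
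\begin{enumerate}
\item $(L'-\{k\})\cup\{j\}$ is long for at least two elements $k\in L\cap L'$, or
\item $(L\cup L')-\{i,j\}$ is short for some $i\in L'-L$.
\end{enumerate}
\end{enumerate}
\end{thm}

Our first corollary gives the exact answer for the oriented versions $M_{n,r}=M(1,\ldots,1,r)$ of the spaces of \cite{D1}, including the singular ones. For $n-3<r<n-1$, the space $M_{n,r}$ is a sphere.

\begin{cor}\label{Mnr} Let $1\le r\le n-3$ and $k=\lceil(n-1-r)/2\rceil$. Then $\cat(M_{n,r})=k+1$ and $\TC(M_{n,r})=2k+1$. In particular, for $n\ge4$ the space of equilateral $n$-gons has $\TC=n$ if $n$ is odd and $\TC=n-1$ if $n$ is even.\end{cor}

\begin{cor}\label{random} If the side lengths are chosen independently and uniformly from $(0,1]$, then the probability that $\TC(M(\ell))=n$ tends to $1$ as $n\to\infty$.\end{cor}

\begin{cor}\label{NP} For integer side lengths written in binary, deciding whether $\TC(M(\ell))\ge n$ is NP-complete.\end{cor}

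\begin{cor}\label{small} If $\ell$ is generic and $n\le7$, then $\TC(M(\ell))=\tau$ unless $M(\ell)$ is the product of a torus (possibly a point) and an odd-dimensional sphere.\end{cor}

The value $\tau-1$ does occur, for instance for $M(1,1,1,1,1,4)=S^3$. We do not decide between $\tau-1$ and $\tau$ for every $\ell$. For $\ell=(1,1,1,1,3,3,3,8)$ we obtain only $\TC\in\{6,7\}$.

For generic $\ell$ with $h\le2$, the lower bounds in Theorem \ref{TCthm} and in Theorem \ref{exact}(1) are those of \cite[Theorem 3.2]{D2}; the number $k_0$ there is $n-1-\lambda$. The example $\ell=(1,1,1,3,3,4)$, which has $h=3$, is \cite[Theorem 4.1]{D2}. For the other cases with $h\ge3$ we compute the relevant ``exotic products,'' which were left undetermined in \cite{D2}. Even so, rational cup products do not suffice for Theorem \ref{exact}. If $n$ and $r$ are even, the rational zero-divisors-cup-length of $M_{n,r}$ is $2k-1$ by \cite[Theorem 3.2]{D2}, which implies only $\TC\ge2k$. The additional 1 comes from Lemma \ref{plus}.

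\section{Proof of the upper bounds}\label{upper}

In this section we construct the motion planner. We first replace $M=M(\ell)$ by an open subset of a torus. In this open set we move along straight lines toward one of $h+1$ fixed configurations, and we show that several of these motions can fail simultaneously only in a very restricted way.

A \emph{sunflower} will mean a family of long subsets of $E$ whose pairwise intersections are all equal to one $2$-element set, the \emph{core}. We count the empty family and a single long subset of $E$ as sunflowers. By our standing assumption, every long subset of $E$ has at least three elements.

\begin{lem}\label{comb}
\begin{enumerate}
\item If $\Lambda\in\cL$ and $S\subset[n]$ is long, then $|S\cap(\Lambda\cup\{n\})|\ge2$.
\item The largest number of members of a sunflower is $h$.
\item We have $\lambda\ge2$, with equality iff $h\ge2$. If the minimum defining $\lambda$ is attained by a pair containing a median set, then $h=1$.
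\end{enumerate}
\end{lem}
\begin{proof} If (1) fails, then $S\subset(E-\Lambda)\cup\{j\}$ for some $j$. Since $\ell_j\le\ell_n$, the set $S$ is no longer than $[n]-\Lambda$, which is not long.

For (2), suppose that the core of a sunflower omits some $j\in\{n-2,n-1\}$. It then contains some $i\le n-3$. Every member contains $i$, so the transposition of $i$ and $j$ shortens none of them. Hence we may assume that the core is $\{n-2,n-1\}$, and (2) follows.

Any two members of $\cL$ intersect, and by (1) they share two elements if one of them is long. So $|L\cap L'|+\eps(L)+\eps(L')\ge2$, with equality exactly when $L$ and $L'$ form a sunflower with two members. This gives (3).
\end{proof}

Say that $S\subset[n]$ \emph{collides} at $z\in(S^1)^n$ if all $z_i$, $i\in S$, are equal. Let $U\subset(S^1)^n/SO(2)$ be the open set on which no long set collides. It contains $M$. The description of polygons by weighted points on a circle goes back to \cite{KM}, and the function in the next proof is the one used in \cite{FS}.

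\begin{thm}\label{retract} $M$ is a deformation retract of $U$.\end{thm}
\begin{proof} We use a theorem of \L ojasiewicz (\cite{Lo}; the argument is written out in \cite[\S2]{Le}). If $F\ge0$ is a real analytic function on a closed analytic Riemannian manifold, then each trajectory of $-\nabla F$ converges to a critical point, and the flow, extended to time $\infty$, is a deformation retraction onto $F^{-1}(0)$ of the set of points whose limits lie in $F^{-1}(0)$.

Write $z_i=e^{\sqrt{-1}\theta_i}$ and $Z=\sum\ell_iz_i$. For $F=\frac12|Z|^2$ and the metric $\sum\ell_i\,d\theta_i^2$, the flow is
$$\dot\theta_i=\operatorname{Im}(\ol Zz_i)=|Z|\sin(\theta_i-\arg Z).$$
It commutes with rotations. Along a trajectory, all the $\theta_i$ solve the same differential equation, so two of the $z_i$ agree at one time iff they agree at all times. In particular, $U$ is invariant.

Suppose a trajectory converges to a critical point with $Z\ne0$. There each $z_i$ is $\pm Z/|Z|$, and the set $S$ of indices with the plus sign is long. Since the sine is increasing near 0, for $i,j\in S$ the distance from $z_i$ to $z_j$ is eventually nondecreasing. It tends to 0, so it is 0, and the trajectory does not lie in $U$. Thus all trajectories in $U$ converge to points of $M$.
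\end{proof}

We rotate $z_n$ to a fixed position and project stereographically from it. A point of $(S^1)^n/SO(2)$ then becomes $x=(x_i)_{i\in E}$ with $x_i\in\R\cup\{\infty\}$, and $x_n=\infty$. By Lemma \ref{comb}(1),
\begin{equation}\label{safe}
x\in U\text{ if, for some $\Lambda\in\cL$, the $x_i$ with $i\in\Lambda$ are finite and distinct.}
\end{equation}
For a real vector $w$ with $w_1<\cdots<w_{n-1}$ and a long set $L\subset E$, let
$$B(w,L)=\{x:\text{there are $a\in\R$, $b>0$ with $x_i=a-bw_i$ for all $i\in L$}\}.$$
It lies in $U$ by (\ref{safe}). It is a submanifold of codimension $|L|-2$, diffeomorphic to the product of a half-plane and a torus. Fix strictly increasing vectors $w^1,\ldots,w^{h+1}$ whose entries, taken all together, are algebraically independent over $\mathbb Q$.

\begin{lem}\label{Blem}
Each $B(w,L)$ is closed in $U$. If $B(w^1,L_1)\cap\cdots\cap B(w^q,L_q)$ is nonempty, then $L_1,\ldots,L_q$ form a sunflower with $q$ members.
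\end{lem}
\begin{proof} Let $x\in U$ be the limit of a sequence in $B(w,L)$. At least two of the $x_i$, $i\in L$, are finite, since otherwise a long set $(L-\{i\})\cup\{n\}$ would collide. Therefore the parameters $(a,b)$ converge. The limit of $b$ is positive because $L$ does not collide at $x$. So $x\in B(w,L)$.

Now let $x$ lie in the stated intersection, with parameters $(a_k,b_k)$ for $B(w^k,L_k)$. If $L_1\cap L_2$ contained three elements $i,j,j'$, then the ratio $(w^k_i-w^k_j)/(w^k_i-w^k_{j'})$ would be the same for $k=1$ and $k=2$, contrary to algebraic independence. The same holds for any two indices, so by Lemma \ref{comb}(1) each $C_{kk'}=L_k\cap L_{k'}$, $k\ne k'$, has exactly two elements. For $C=\{i<j\}$, write $\Delta^k(C)=w^k_j-w^k_i$. Then $b_k\Delta^k(C_{kk'})=b_{k'}\Delta^{k'}(C_{kk'})$. Eliminating $b_1$, $b_2$, $b_3$ gives
$$\Delta^1(C_{12})\Delta^2(C_{23})\Delta^3(C_{13})=\Delta^1(C_{13})\Delta^2(C_{12})\Delta^3(C_{23}).$$
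By algebraic independence and unique factorization, $C_{12}=C_{13}=C_{23}$. This applies to any three indices, so all the $C_{kk'}$ are equal.
\end{proof}

\begin{thm}\label{planner} $\TC(M)\le\tau$ and $\cat(M)\le n+1-\mu$.\end{thm}
\begin{proof} By Theorem \ref{retract}, it is enough to join points of $M$ by paths in $U$. Let $B_k=\bigcup_LB(w^k,L)$. For $x\in M$, let $q(x)$ be the largest $q\ge0$ with $x\in B_1\cap\cdots\cap B_q$. This function is upper semicontinuous, and $q(x)\le h$ by Lemmas \ref{Blem} and \ref{comb}(2).

For $x\in M$, put $\Lambda(x)=\{i\in E:|x_i|\le R\}$, where $R$ is so large that, for all $x\in M$,
\begin{equation}\label{Lam}\Lambda(x)\in\cL,\text{ and $\Lambda(x)$ contains a sunflower with $q(x)$ members.}\end{equation}
To see that such an $R$ exists, note that at each point of $U$ the indices of the finite coordinates form a member of $\cL$, since the other indices collide with $n$. Compactness of $M$ then gives the first condition. For the second, each $M\cap B(w^k,L)$ is compact, so the $x_i$ with $i\in L$ are bounded on it, and Lemma \ref{Blem} applies.

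Define a continuous map $f$ by
$$f(x)_i=i+\sgn(x_i)\max(|x_i|-R,0),$$
with $f(x)_i=\infty$ if $x_i=\infty$. Thus $f(x)_i=i$ for $i\in\Lambda(x)$.

We first join $x\in M$ to $f(x)$. Infinite coordinates do not move. Let $w=w^{q(x)+1}$, and follow $(1-t)x+tw$ for $0\le t\le1-\eta$, with a small fixed $\eta>0$. No long set collides at $\infty$ during this motion, since none does at time 0. If a long set $L$ collided at a finite value at a time $t>0$, then $x$ would lie in $B(w,L)$, contrary to the definition of $q(x)$. We choose $\eta$ so that $2\eta R<(1-\eta)(w^k_{i+1}-w^k_i)$ for all $i$ and $k$. Then the coordinates of $\eta x+(1-\eta)w$ indexed by $\Lambda(x)$ are strictly increasing, as are those of $f(x)$. By (\ref{safe}), we may continue along the straight line to $f(x)$. Both $\eta x_i+(1-\eta)w_i$ and $f(x)_i$ tend to $\pm\infty$ as $x_i\to\pm\infty$, so the whole path depends continuously on $x$ as long as $q(x)$ is fixed.

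Next we join $u=f(x)$ to $u'=f(x')$. This step is a version of the planner of Cohen and Pruidze \cite{CP} for subcomplexes of a torus. Regard $\R\cup\{\infty\}$ as a round circle, and let $A(x,x')$ be the set of $i$ for which $u_i$ and $u_i'$ are antipodal. The $i$th coordinate travels along the shorter arc from $u_i$ to $u_i'$, or counterclockwise if $i\in A(x,x')$. Let $d$ and $d'$ be the distances of $u_i$ and $u_i'$ from the point $i$ of the circle. The coordinate covers the fraction $d/(d+d')$ of its arc in the first half of the time and the rest in the second half, at constant speed in each half. If $d=d'=0$, it does not move. The arc has length at most $d+d'$, so this motion is continuous as long as $A(x,x')$ is fixed. The $i$th coordinate equals $i$ throughout the first half if $i\in\Lambda(x)$, and throughout the second half if $i\in\Lambda(x')$. By (\ref{safe}), the path stays in $U$.

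Reversing the path from $x'$ to $f(x')$ completes a path from $x$ to $x'$. Let
$$\nu(x,x')=q(x)+q(x')+|A(x,x')|.$$
The functions $q(x)$ and $q(x')$ and the indicator functions of the conditions $i\in A(x,x')$ are upper semicontinuous and integer-valued, with sum $\nu$. Hence each is locally constant on every level set of $\nu$, and our path is continuous on every level set. The level sets are locally closed and semialgebraic, so they are Euclidean neighborhood retracts. Each therefore has an open neighborhood which can be deformed into it within $M\times M$, and we obtain a rule on that neighborhood. Since $A(x,x')$ misses $\Lambda(x)\cap\Lambda(x')$, Lemma \ref{count} below and (\ref{Lam}) give
$$0\le\nu\le n-1+q(x)+q(x')-|\Lambda(x)\cap\Lambda(x')|\le\tau-1.$$
So $\tau$ rules suffice.

For the category, join $x$ to $f(x)$, and then join $u=f(x)$ as above to the fixed point $u'=(1,2,\ldots,n-1)$. The sum of $q(x)$ and the number of antipodal coordinates is at most $q(x)+n-1-|\Lambda(x)|$, which is at most $n-\mu$ by Lemma \ref{count}. Its level sets give the required cover.
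\end{proof}

It remains to prove the inequalities just used.

\begin{lem}\label{count} If $\Lambda,\Lambda'\in\cL$ contain sunflowers with $q$ and $q'$ members, respectively, then
$$q-|\Lambda|\le1-\mu\quad\text{and}\quad q+q'-|\Lambda\cap\Lambda'|\le\max(h,2)-\lambda.$$
\end{lem}
\begin{proof} Call the sunflowers $L_1,\ldots,L_q$ and $L'_1,\ldots,L'_{q'}$. The first inequality is clear if $q=0$, and otherwise $|\Lambda|\ge|L_1|+q-1\ge\mu+q-1$.

If $q,q'\le1$, then $q\le1-\eps(\Lambda)$ and $q'\le1-\eps(\Lambda')$, and the second inequality follows from the definition of $\lambda$. So assume $q\ge2$, and let $C$ be the core of the first sunflower. Then $h\ge q\ge2$ and $\lambda=2$. If $q'=0$, we are done, since $|\Lambda\cap\Lambda'|\ge2$ by Lemma \ref{comb}(1).

Let $q'\ge1$. Each set $L'_j\cap\Lambda$ has at least two elements; suppose that $e$ of them have exactly two. These sets overlap only in a common subset with at most two elements, so
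$$|\Lambda\cap\Lambda'|-2\ge\sum_j\bigl(|L'_j\cap\Lambda|-2\bigr)\ge q'-e.$$
If $|L'_j\cap\Lambda|=2$, then by Lemma \ref{comb}(1) this pair equals $L'_j\cap L_i$ for every $i$, and hence equals $C$. Two such sets $L'_j$ both contain $C$, so they intersect exactly in $C$. Thus these $e$ sets together with $L_1,\ldots,L_q$ form a sunflower, and $q+e\le h$. It follows that $q+q'-|\Lambda\cap\Lambda'|\le h-2$.
\end{proof}

\section{Proof of the lower bounds}\label{lower}

In this section we complete the proofs of Theorems \ref{catthm}, \ref{TCthm}, and \ref{exact}. We work with the oriented manifold $U$, and all cohomology has real coefficients. Let $V_i\in H^1(U)$ be the pullback of the orientation class of the circle by $x_i$, and let $V_J=\prod_{i\in J}V_i$. These classes were studied in \cite{FHS}. For a long set $L\subset E$, let $Y_L\in H^{|L|-2}(U)$ be the class dual to $B(w,L)$. It is defined up to sign. It does not depend on $w$, since by the proof of Lemma \ref{Blem} a segment of increasing vectors gives a closed submanifold of $U\times[0,1]$. Put $\omega=Y_E$. The $Y_L$ are geometric versions of the classes which Davis obtains from Poincar\'e duality in \cite{D2}.

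If $E-J\in\cL$, let $T_J$ be the torus $\{x:x_i=i\text{ for }i\in E-J\}$. It lies in $U$ by (\ref{safe}).

\begin{thm}\label{coh}
\begin{enumerate}
\item If $E-J$ is short, then $V_J=0$. Otherwise $V_J$ restricts to an orientation class of $T_J$, while all $Y_L$, and all $V_i$ with $i\notin J$, restrict to $0$.
\item $V_iY_L=0$ if $i\in L$, and $V_iY_L=\pm Y_{L\cup\{i\}}$ if $i\notin L$.
\item $Y_LY_{L'}=0$ if $|L\cap L'|\ge3$.
\item Let $C=\{n-2,n-1\}$. The signs can be chosen so that $Y_LY_{L'}=Y_LV_{L'-C}$ whenever $L\cap L'=C$.
\item $\omega\ne0$.
\end{enumerate}
\end{thm}
\begin{proof} If $E-J$ is short, then $J\cup\{n\}$ is long, so the hypersurfaces $x_i=\infty$, $i\in J$, have no common point in $U$. Hence $V_J=0$. If $E-J\in\cL$, then $T_J$ misses $B(w,L)$, because $x$ cannot be increasing on $E-J$ and decreasing on $L$, these sets having two elements in common. The rest of (1) is clear.

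Up to sign, the product of a class with $Y_L$ is obtained by restricting it to $B(w,L)$ and applying the Gysin map. If $i\in L$, then $x_i$ is finite on $B(w,L)$, so $V_i$ restricts to 0. If $i\notin L$, then $x_i$ is homotopic on $B(w,L)$ to the submersion $(x_i-a)/b$ to the circle, whose fiber over $-w_i$ is $B(w,L\cup\{i\})$. This proves (2). Part (3) holds because $B(w^1,L)$ and $B(w^2,L')$ are disjoint, by Lemma \ref{Blem}.

For (4), let $O\subset U$ be the open set on which $x_{n-2}$ and $x_{n-1}$ are finite and $x_{n-2}>x_{n-1}$. It contains $B(w,L)$ whenever $L\supset C$. On $O$, the equations $x_i=a-bw_i$, $i\in C$, define functions $a$ and $b>0$. For $L'\supset C$, the submanifold $B(w,L')$ is a fiber of the submersion $((x_i-a)/b)_{i\in L'-C}$ from $O$ to a torus. With the resulting coorientation, $Y_{L'}-V_{L'-C}$ vanishes on $O$, and so it annihilates $Y_L$.

For (5), assume first that $\ell$ is generic. By \cite{KM} (see also \cite[\S1]{P}), each $PSL_2(\R)$-orbit of configurations in $(S^1)^n$ in which no long set collides contains a configuration with $\sum\ell_iz_i=0$, unique up to rotation. Such a configuration has at least three distinct points. Hence $(a,b,x)\mapsto(a+bx_i)_i$ is a continuous bijection $\R\times\R_{>0}\times M\to U$. It is a homeomorphism, by invariance of domain. Under it, $B(w,E)$ corresponds to $\R\times\R_{>0}\times\{\text{point}\}$, so $\omega$ restricts to an orientation class of $M$.

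For arbitrary $\ell$, increase $\ell_n$ slightly. This gives a generic vector $\ell'$ with the same long subsets of $E$. Its space $U'$ is an open subset of $U$, and our classes restrict to the classes of the same names on $U'$. So $\omega\ne0$.
\end{proof}

For $L\in\cL$ we have $V_{E-L}\ne0$, and if $L$ is long, then $V_{E-L}Y_L=\pm\omega\ne0$. Thus there is a nonzero product of $n-|L|-\eps(L)$ classes of positive degree, and $\cat(M)\ge n+1-\mu$. With Theorem \ref{planner}, this proves Theorem \ref{catthm}.

For $a\in H^*(U)$, write $\ol a=a\times1-1\times a$, and put $\ol V_A=\prod_{i\in A}\ol{V_i}$. If a product of $N$ classes of the form $\ol a$ is nonzero, then $\TC(U)\ge N+1$, by \cite[Theorem 7]{F1}. There are three cases. The second is essentially in \cite{D2}.

\begin{thm}\label{products}
\begin{enumerate}
\item Let $L\in\cL$, let $L'\subset E$ be median, and let $A=E-(L\cap L')$. Then $\ol V_A\ne0$. If $L$ is long, then $\ol V_A\ol{Y_L}\ne0$.
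\item Let $L$ and $L'$ be long, with $L\cup L'=E$ and $|L\cap L'|\ge3$, and let $A=E-(L\cap L')$. Then $(Y_L\times1)\ol V_A\ol{Y_{L'}}\ne0$. If $|L\cap L'|$ is even, then $\ol V_A\ol{Y_L}\,\ol{Y_{L'}}\ne0$.
\item Let $C=\{n-2,n-1\}$ and $A=[n-3]=P_1\sqcup\cdots\sqcup P_g$, where $g$ is even and each $C\cup P_j$ is long. Then $\ol V_A\prod_j\ol{Y_{C\cup P_j}}\ne0$.
\end{enumerate}
\end{thm}
\begin{proof} In (1), we have $A=(E-L)\sqcup J$ with $J=L-L'$, and $E-J\in\cL$. Restrict to $U\times T_J$ and take the component of top degree in the second factor. The two products give $\pm V_{E-L}\times V_J$ and $\pm\omega\times V_J$, both nonzero.

In (2), we have $A=(E-L)\sqcup(E-L')$. Put $y=Y_L\times Y_{L'}$. By Theorem \ref{coh}(2),
$$\ol V_A\,y=\pm V_{E-L}Y_L\times V_{E-L'}Y_{L'}=\pm\omega\times\omega.$$
Since $Y_LY_{L'}=0$, we have $(Y_L\times1)\ol{Y_{L'}}=-y$, which gives the first claim. Also $\ol{Y_L}\,\ol{Y_{L'}}=-y-t^*y$, where $t$ interchanges the factors of $U\times U$. Now $t^*$ multiplies $\ol V_A$ by $(-1)^{|A|}$ and $\omega\times\omega$ by $(-1)^{n-3}$. Therefore $\ol V_A\,t^*y=(-1)^{|L\cap L'|}\ol V_A\,y$, and the second claim follows.

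In (3), we may restrict to the space $U'$ of the preceding proof, and so assume that $\ell$ is generic. Then $V_A=0$, and $H^*(U)$ vanishes above degree $m=n-3$. Write $Y_j=Y_{C\cup P_j}$, with the signs of Theorem \ref{coh}(4), and order $A$ so that $V_A=V_{P_1}\cdots V_{P_g}$. Put $\omega'=Y_1\cdots Y_g=\pm\omega$.

Let $\psi$ send a formal monomial in the $V_i$ ($i\in A$) and $Y_j$ to the element of the exterior algebra on the $V_i$ obtained by substituting $V_{P_j}$ for $Y_j$. If the monomial $\xi$ has degree $m$, write $\psi(\xi)=c(\xi)V_A$. If, in addition, $\xi$ contains at least one $Y_j$, and none twice, then $\xi=c(\xi)\omega'$ in $H^m(U)$. Indeed, Theorem \ref{coh}(4) allows us to make the substitution in all but one of the $Y$-factors, both in $\xi$ and in $\omega'$, and the remaining $Y_j$ is annihilated by the $V_i$ with $i\in P_j$, just as $V_{P_j}$ is.

Now expand $\ol V_A\ol{Y_1}\cdots\ol{Y_g}$ formally. Only terms $\pm\xi\times\xi'$ of bidegree $(m,m)$ can contribute. The sum of $\pm c(\xi)c(\xi')$ over all of these terms is 0, because in the tensor square of the exterior algebra the element $V_{P_1}\times1-1\times V_{P_1}$ lies in the ideal generated by the $\ol{V_i}$, and so is annihilated by $\ol V_A$. Exactly two of the terms have no $Y_j$ on one side, namely $(-1)^gV_A\times Y_1\cdots Y_g$ and $Y_1\cdots Y_g\times V_A$. These vanish in cohomology, but contribute $(-1)^g+1=2$ to the sum. Hence the product equals $-2\,\omega'\times\omega'\ne0$.
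\end{proof}

We can now prove Theorem \ref{TCthm} and cases (1) and (2) of Theorem \ref{exact}. The upper bound is Theorem \ref{planner}. If $\lambda$ is attained by a pair containing a median set, then $h=1$, and Theorem \ref{products}(1) gives a nonzero product of $n+1-\lambda=\tau-1$ factors. Next suppose that $h=1$ and $\lambda$ is attained by long sets $L$ and $L'$. Enlarge $L$ so that $L\cup L'=E$, without changing $L\cap L'$. Theorem \ref{products}(2) gives $\tau-2$ factors, and $\tau-1$ factors if $\lambda$ is even. Finally, if $h\ge2$, we may take $g=2\lfloor h/2\rfloor$ in Theorem \ref{products}(3), enlarging one of the $P_j$ so that they cover $[n-3]$. This gives $\tau-1$ factors if $h$ is even, and $\tau-2$ if $h$ is odd. In the last two situations, the even case is precisely the case $\tau\equiv n$ mod 2.

For the rest of Theorem \ref{exact} we need one more rule than these products provide. Where two rules both apply, their paths form a loop, over which cohomology classes can be integrated. Grant and Mescher \cite{GM} used de Rham theory on such loops to show that certain classes have weight 2 in the sense of \cite{FG}. We use all the rules at once, and exploit the fact that the integrals of the $V_i$ are real numbers, by which one can divide.

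By a \emph{test} for $A\subset E$ we mean the following data:
\begin{itemize}
\item a graded-commutative real algebra $Q$ with $Q^0=\R$;
\item a homomorphism of graded algebras $H^*(U)\to Q$, which we omit from the notation;
\item linear maps $\partial$ and $\partial_i$ ($i\in A$) of degree $-1$ from $H^*(U)$ to $Q$, each satisfying the Leibniz rule $\partial(ab)=(\partial a)b+(-1)^{|a|}a\,\partial b$, such that $\partial V_j=0$ and $\partial_iV_j=\delta_{ij}$ for all $i,j\in A$.
\end{itemize}

\begin{lem}\label{plus} Let $c,a_1,\ldots,a_g\in H^*(U)$ be homogeneous, with $g\ge1$. Suppose that
$\Pi=(c\times1)\ol V_A\,\ol{a_1}\cdots\ol{a_g}$ is nonzero,
and that $c\,\partial a_1=0$ in every test for $A$. Then $\TC(U)\ge|A|+g+2$.
\end{lem}
\begin{proof} Let $N=|A|+g$, and suppose that $U\times U$ is covered by open sets $G_0,\ldots,G_N$ with homotopies $s_j:G_j\times[0,1]\to U$ from the first projection $p_1$ to the second projection $p_2$. We will show that $\Pi=0$. We may take the $s_j$ to be smooth, and stationary near both ends. Let $\rho_0,\ldots,\rho_N$ be a subordinate partition of unity, and let $G=\bigcap G_j$.

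For a closed form $a$ on $U$, let $\beta_j(a)$ be the integral of $s_j^*a$ over $[0,1]$. Then $d\beta_j(a)=p_2^*a-p_1^*a$ on $G_j$, and so $\ol a$ is represented by
$$p_1^*a-p_2^*a+d\Bigl(\sum_{j=0}^N\rho_j\beta_j(a)\Bigr)=\sum_{j=0}^Nd\rho_j\wedge\beta_j(a).$$
Since $\sum d\rho_j=0$, on $G$ this equals $\sum_{j=1}^Nd\rho_j\wedge(\beta_j(a)-\beta_0(a))$. For the same reason, the product of any $N$ distinct forms $d\rho_j$ is $\pm\Omega$, where $\Omega=d\rho_1\wedge\cdots\wedge d\rho_N$. The support of $\Omega$ therefore lies in the support of every $\rho_j$, and hence in $G$. It follows that $\Pi$ is represented by $\Omega\wedge\gamma$, extended by zero, for a closed form $\gamma$ on $G$, whose class we describe next. If $\gamma=d\zeta$, then $\Omega\wedge\gamma=\pm d(\Omega\wedge\zeta)$ on all of $U\times U$. So it suffices to show that $[\gamma]=0$ on each component of $G$.

Let $Q$ be the cohomology of such a component, and map $H^*(U)$ to $Q$ by $p_1^*$. For $1\le j\le N$, the homotopy $s_j$ followed by the reverse of $s_0$ is a map $\sigma_j:G\times S^1\to U$. We have $\sigma_j^*a=a+[dt]\,d_ja$, where $d_ja=[\beta_j(a)-\beta_0(a)]$. As $\sigma_j^*$ is multiplicative, $d_j$ satisfies the Leibniz rule. Adjoin to $Q$ exterior generators $e_1,\ldots,e_N$ of degree 1, standing for the $d\rho_j$, and put $Da=\sum e_j\,d_ja$. Then $[\gamma]$ is the coefficient of $e_1\cdots e_N$ in
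\begin{equation}\label{symbol}c\cdot\prod_{i\in A}DV_i\cdot Da_1\cdots Da_g.\end{equation}

Each $DV_i$ is a real linear combination of the $e_j$. If the $DV_i$, $i\in A$, are linearly dependent, then (\ref{symbol}) is 0. Otherwise, complete them to a basis of the span of the $e_j$ by elements $e'_1,\ldots,e'_g$, and write
$$Da=\sum_{i\in A}DV_i\cdot\partial_ia+\sum_{k=1}^ge'_k\,\partial'_ka.$$
The $\partial_i$ and $\partial'_k$ are real linear combinations of the $d_j$. Taking $a=V_j$ shows that, for each $k$, the maps $\partial=\partial'_k$ and $\partial_i$ define a test for $A$. In (\ref{symbol}), the first sum in $Da_1$ is annihilated by $\prod DV_i$, and the second by $c$. So (\ref{symbol}) is again 0.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(3)] By case (1), we may assume that $h\ge3$ is odd. Let $C=\{n-2,n-1\}$ and $m=n-3$. Choose disjoint $P_1,\ldots,P_h\subset A=[m]$ with every $C\cup P_j$ long. Since $C\cup\{m\}$ is long and $h$ is maximal, one of them, say $P_h$, contains $m$. Shrink $P_h$ to $\{m\}$, and enlarge $P_1$ so that the sets cover $A$. We apply Lemma \ref{plus}, with $c=1$ and $g=h-1$, to the nonzero product which Theorem \ref{products}(3) associates to $P_1\cup\{m\},P_2,\ldots,P_{h-1}$. Here
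$$a_1=Y_{C\cup P_1\cup\{m\}}=\pm V_mY_{C\cup P_1}=\pm V_{P_1}Y_{C\cup\{m\}}.$$
In any test for $A$, therefore,
$$\partial a_1=\pm V_m\,\partial Y_{C\cup P_1}=\pm V_{P_1}\,\partial Y_{C\cup\{m\}}.$$
The class $Y_{C\cup\{m\}}$ has degree 1, so $\partial Y_{C\cup\{m\}}$ is a real number. Applying $\partial$ to $V_mY_{C\cup\{m\}}=0$ shows that either this number is 0, or $V_m=0$ in $Q$. Either way $\partial a_1=0$. Hence $\TC(M)\ge m+h+1=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(4)] Let $J=E-(L\cup L')$ and $A=E-(L\cap L')$. We take $c=Y_{L\cup J}$, $a_1=Y_{L'}$, and $g=1$ in Lemma \ref{plus}. Then $\Pi\ne0$ by Theorem \ref{products}(2), and $|A|+3=\tau$. So we need only show that $c\,\partial Y_{L'}=0$ in every test for $A$. Note that $j\in A$.

In case (a), let $k$ and $k'$ be the two given elements of $L\cap L'$. Since $\partial V_k$ and $\partial V_{k'}$ are real numbers, after possibly interchanging $k$ and $k'$ we can find $u=V_k+bV_{k'}$, $b\in\R$, with $\partial u=0$. The set $L''=(L'-\{k\})\cup\{j\}$ is long and contains $k'$. By Theorem \ref{coh}(2),
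$$V_jc=0,\qquad uc=0,\qquad uY_{L'}=0,\qquad V_jY_{L'}=\pm uY_{L''}.$$
Applying $\partial_j$ to the first two relations and $\partial$ to the last two, we obtain
$$c=V_j\,\partial_jc,\qquad(\partial_ju)c=u\,\partial_jc,\qquad u\,\partial Y_{L'}=0,\qquad V_j\,\partial Y_{L'}=\pm u\,\partial Y_{L''}.$$
If the real number $\partial_ju$ is nonzero, then $c$ is a multiple of $u$ in $Q$, and so $c\,\partial Y_{L'}=0$. If it is zero, then $u\,\partial_jc=0$, and
$$c\,\partial Y_{L'}=\pm\partial_jc\cdot V_j\,\partial Y_{L'}=\pm\partial_jc\cdot u\,\partial Y_{L''}=0.$$

In case (b), we have $J\cup\{i,j\}\subset A$, and $V_iV_JV_j=0$ by Theorem \ref{coh}(1). Applying $\partial_i$ gives $V_JV_j=0$ in $Q$. Applying $\partial_j$ to $V_jY_L=0$ gives $Y_L=V_j\,\partial_jY_L$. Hence $c=\pm V_JY_L=\pm V_JV_j\,\partial_jY_L=0$ in $Q$.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{Mnr}] The long subsets of $E$ are those with at least $n-k$ elements. Median subsets of $E$ exist iff $(n-1-r)/2$ is an integer, and then they are the subsets with $n-1-k$ elements. In either case $\mu=n-k$ and $\lambda=n+1-2k$. A set $P$ in the definition of $h$ has at least $n-k-2\ge(n-3)/2$ elements, so $h\le2$ and $\tau=2k+1$. The category is given by Theorem \ref{catthm}. If median sets exist, Theorem \ref{exact}(2) applies, and if $h=2$, then \ref{exact}(1) applies. Otherwise $h=1$ and $k\ge2$. Two sets of size $n-k$ with union $E$ are then distinct, and they satisfy \ref{exact}(4a), because all sides in $E$ have the same length.
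\end{proof}

\begin{proof}[Proof of Corollary \ref{random}] With probability tending to 1, the perimeter $p$ exceeds 12, we have $\ell_{n-2}>\frac34$, and the sides of length at most $\frac12$ have total length at least 1. Our standing assumptions then hold. We show that $h=2$, so that Theorem \ref{exact}(1) gives $\TC=n$.

A set $P$ in the definition of $h$ has length greater than $\frac p2-2>\frac p3$, so $h\le2$. Now distribute $\ell_{n-3},\ldots,\ell_1$, in this order, into two piles, always adding to a lighter pile. The difference of the piles never exceeds 1. Each side of length at most $\frac12$ reduces the difference by its length as long as the difference exceeds $\frac12$, and after that the difference stays at most $\frac12$. So the final difference is at most $\frac12<\ell_{n-2}+\ell_{n-1}-\ell_n$. This says that each pile, together with $\{n-2,n-1\}$, is long.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NP}] By Theorems \ref{TCthm} and \ref{exact}(1), $\TC(M(\ell))\ge n$ iff $h\ge2$. Two disjoint sets $P$ certify this, so the problem is in NP. Given positive integers $a_1\le\cdots\le a_m$ with sum $2b$, let
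$$\ell=(2a_1,\ldots,2a_m,4b,4b,8b-1).$$
This satisfies our standing assumptions, and $P\cup\{n-2,n-1\}$ is long iff $\sum_{i\in P}a_i\ge b$. So $h\ge2$ iff the $a_i$ can be split into two sets of equal sum. This is the partition problem, which is NP-complete (\cite{K}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}] If $h\ge3$, then one of the sets $P$ has a single element, and Theorem \ref{exact}(3) applies. By \ref{exact}(1), we may thus assume that $h=1$ and $\lambda$ is odd. Let $K$ be the simplicial complex of those $J\subset E$ for which $E-J$ is long. The largest size of a union of two faces is $k_0=n-1-\lambda\le3$. If $K$ is a simplex (possibly empty), then $M(\ell)=(S^1)^{k_0}\times S^{\lambda-2}$ by \cite{H}.

Otherwise we verify \ref{exact}(4b). It asks for faces $J$, $J'$ with $|J\cup J'|=k_0$, and $i\in J-J'$, $j\in J'-J$, such that $(J\cap J')\cup\{i,j\}$ is not a face. A minimal set $S$ of vertices of $K$ which is not a face has $2\le|S|\le k_0$. If some such $S$ has $k_0$ elements, take $J=S-\{j\}$ and $J'=S-\{i\}$ for distinct $i,j\in S$. If not, then $k_0=3$ and every such $S$ has two elements. Choose disjoint faces $J$, $J'$ with $|J\cup J'|=3$. Their union is not a face, since $K$, not being a simplex, would then have a further vertex, forcing $k_0\ge4$. So it contains a nonface $\{i,j\}$ with $i\in J$ and $j\in J'$.
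\end{proof}

\end{document}
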